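\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Dens}{\operatorname{Dens}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[$\alpha$-Fisher--Rao metrics and the Gibilisco--Isola conjectures]{The curvature of the $\alpha$-Fisher--Rao metrics and the Gibilisco--Isola conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

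\begin{document}

\begin{abstract}
We prove the two conjectures of Gibilisco and Isola on the classical and quantum $\alpha$-geometries: on probability vectors and on density matrices of any size, the scalar curvature strictly decreases under mixing for $\alpha\in(-1,0)$, and strictly increases for $\alpha\in(0,1]$. These geometries are the restrictions of the flat $\alpha$-Fisher--Rao metrics to a hypersurface. We show that the same monotonicity holds for every elementary symmetric function of degree at least two of its principal curvatures, and that it can fail for the mean curvature. The range of parameters is optimal: for $|\alpha|>1$ the scalar curvature is not monotone in high dimensions. Finally, in the classical case we characterize the Hessian metrics of trace-form entropies with monotone scalar curvature, under a growth assumption on their weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
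\tableofcontents

\section{Introduction and main results}

The scalar curvature of a Riemannian metric governs the volume of small balls. On a space of probability distributions or of quantum states, it therefore measures how many states are hard to distinguish from a given one. This suggests that it should behave like an entropy and vary monotonically as a state becomes more mixed. A conjecture of this kind was first made by Petz~\cite{Petz}, for the Bogoliubov--Kubo--Mori metric.

In 2004, Gibilisco and Isola~\cite{GI} raised the same question for the \emph{$\alpha$-geometries}. These are the Riemannian metrics induced on probability vectors, or on density matrices, by Amari's embeddings~\cite{AN}
\[
\rho\mapsto p\rho^{1/p},\qquad p=\frac{2}{1-\alpha},
\]
with $\rho\mapsto\log\rho$ for $\alpha=1$. They conjectured the following statement, both for probability vectors with $n\ge3$ entries \cite[Conjecture~4.1]{GI} and for density matrices of size $n\ge2$ \cite[Conjecture~4.2]{GI}:
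\begin{quote}
\emph{The scalar curvature of the $\alpha$-geometry strictly decreases under mixing if $p\in(1,2)$, that is, $\alpha\in(-1,0)$. It strictly increases under mixing if $p\in(2,\infty]$, that is, $\alpha\in(0,1]$.}
\end{quote}
For $\alpha=-1$ the metric is flat, and for $\alpha=0$ it is that of a round sphere. As evidence, Gibilisco and Isola proved the analogous statement for the curvature of the plane curve formed by the probability vectors with two entries. Andai~\cite{Andai} then computed the scalar curvature for a larger class of pullback metrics, simplified the first conjecture for $n=3$, and found numerical support for the second one for real and complex $2\times2$ matrices. See also~\cite{Gib} for a later survey of questions on the $\alpha$-geometries. To our knowledge, both conjectures have remained open.

Our starting point is the recent work of Bauer, Le Brigant and Maor~\cite{BLM}. They showed that on the cone of all positive densities the Amari--\v{C}encov $\alpha$-connection is the Levi-Civita connection of a metric $G^\alpha$, the \emph{$\alpha$-Fisher--Rao metric}. The root map flattens $G^\alpha$, so that all curvature on the probability densities comes from the constraint of unit mass. Projecting the flat connection radially onto the constraint gives the $\alpha$-connection, whose curvature is constant. Projecting it orthogonally gives the Levi-Civita connection of the restricted metric, whose curvature is not studied in~\cite{BLM}. On a finite sample space, this restricted metric is the $\alpha$-geometry.

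We use this picture to prove both conjectures. In the flat coordinates, the shape operator of the constraint is the compression of a diagonal operator to a hyperplane, for vectors and for matrices alike. Up to normalization, the curvatures are thus multi-affine polynomials in the diagonal entries. When two eigenvalues of $\rho$ are moved apart, only one term in their variation can have the wrong sign. The main work is to bound this term independently of the dimension.

\subsection{Main results and future directions}

The contributions of this article, and some questions they leave open, are as follows.
\begin{enumerate}
\item We prove the first conjecture (Corollary~\ref{cor:classical}). It is a special case of a result on the metrics $\sum_i d\rho_i^2/w(\rho_i)$, which are, up to sign, the Hessians of trace-form entropies~\cite{BR}. Suppose that $w'>0$. Then the scalar curvature increases under mixing if $w'$ is increasing and concave, and decreases if $w'$ is decreasing and log-convex (Theorem~\ref{thm:classical}). Under a growth assumption on $w$, these conditions are also necessary for monotonicity in all dimensions and at all total masses (Theorem~\ref{thm:converse}).

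\item We prove the second conjecture, for both complex and real density matrices (Theorem~\ref{thm:quantum}). It would be interesting to characterize the admissible weights $w$ in this setting as well.

\item In both settings we prove the monotonicity of every elementary symmetric function $\sigma_k$, $k\ge2$, of the principal curvatures. This includes the Gauss--Kronecker curvature and all the Lipschitz--Killing curvatures. The scalar curvature $2\sigma_2$ is the borderline case: the mean curvature is monotone for $\alpha\in(-1,0)$, but need not be for $\alpha=1$ (Example~\ref{ex:mean}).

\item We show that the range of parameters cannot be enlarged. For $|\alpha|>1$ and all large $n$, the scalar curvature is monotone in neither direction (Theorem~\ref{thm:sharp}). We do not determine the exact range of $\alpha$ for each fixed $n$.
\end{enumerate}
Figure~\ref{fig:summary} collects the results for the $\alpha$-geometries.

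\begin{figure}[ht]
\def\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\alpha$ & $-1$ & $(-1,0)$ & $0$ & $(0,1]$ & $|\alpha|>1$\\
\hline
$\Scal$ & zero & decreasing & constant & increasing & not monotone for large $n$\\
\hline
$\sigma_k$ & zero & decreasing, $k\ge1$ & constant & increasing, $k\ge2$ & \\
\hline
\end{tabular}
\caption{Behavior of the curvature under mixing. The table applies to probability vectors and to real and complex density matrices, and the monotonicity is strict.}
\label{fig:summary}
\end{figure}

\subsection*{Structure of the paper}

Section~\ref{sec:background} introduces the spaces and the metrics, and computes the curvatures. Section~\ref{sec:classical} contains the estimates common to both settings and treats probability vectors. Section~\ref{sec:quantum} treats density matrices and the optimality of the range of $\alpha$.

\section{Background: State spaces, mixing and the $\alpha$-Fisher--Rao metrics}\label{sec:background}

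\subsection{State spaces and the mixing order}

Let $n\ge2$. We denote by $H_n^\beta$ the space of $n\times n$ matrices that are real diagonal ($\beta=0$), real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with the inner product $\Tr XY$. Thus $\beta$ is the real dimension of an off-diagonal entry. We set
\begin{align*}
\Dens_n^\beta&:=\{\rho\in H_n^\beta:\rho\text{ is positive definite}\},\\
\Prob_n^\beta&:=\{\rho\in\Dens_n^\beta:\Tr\rho=1\}.
\end{align*}
The space $\Prob_n^0$ is the open probability simplex, and the dimension of $\Prob_n^\beta$ is
\[
D=n-1+\beta\binom n2 .
\]
We write $\rho_1,\dots,\rho_n$ for the eigenvalues of $\rho$, in any order.

\begin{definition}[Mixing]
Let $\rho,\rho'\in\Dens_n^\beta$ have the same trace. We call $\rho$ \emph{more mixed} than $\rho'$, and write $\rho\prec\rho'$, if for every $j$ the sum of the $j$ largest eigenvalues of $\rho$ is at most that of $\rho'$. A function $f$ \emph{increases under mixing} if $\rho\prec\rho'$ implies $f(\rho)\ge f(\rho')$. It does so \emph{strictly} if equality forces $\rho$ and $\rho'$ to have the same eigenvalues, counted with multiplicity. It \emph{decreases} under mixing if $-f$ increases.
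\end{definition}

Such functions are called Schur-increasing and Schur-decreasing in~\cite{GI}. We will test for these properties with the operator
\[
\partial:=\frac{\partial}{\partial\rho_1}-\frac{\partial}{\partial\rho_2}.
\]

\begin{lemma}[Schur's criterion]\label{lem:schur}
Let $f$ be a smooth symmetric function on $(0,\infty)^n$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\partial f\le0$ whenever $\rho_1>\rho_2$, then $f$ increases under mixing. If the inequality is strict, then so is the monotonicity.
\item If $f$ is convex, then $\partial f\ge0$ whenever $\rho_1>\rho_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho\prec\rho'$, then $\rho$ is obtained from $\rho'$, up to a permutation, by finitely many steps that move two entries towards each other and keep their sum \cite[Lemma~2.B.1]{MOA}. This gives $(a)$. For $(b)$, note that $t\mapsto f(m+t,m-t,\rho_3,\dots,\rho_n)$ is even and convex.
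\end{proof}

\subsection{The $\alpha$-Fisher--Rao metrics}

We work with the class of pullback metrics considered by Andai~\cite{Andai}, which we parametrize by a weight.

\begin{definition}[The metrics $G^w$ and $G^\alpha$]
Let $w:(0,\infty)\to(0,\infty)$ be smooth and let $\Phi$ be a primitive of $w^{-1/2}$. The metric $G^w$ on $\Dens_n^\beta$ is the pullback of the Euclidean metric of $H_n^\beta$ by the map $\rho\mapsto\Phi(\rho)$. For $w(x)=x^{1+\alpha}$ we denote it by $G^\alpha$ and call it the $\alpha$-Fisher--Rao metric.
\end{definition}

For $\beta=0$ we have $G^w=\sum_i d\rho_i^2/w(\rho_i)$, and $G^\alpha$ is the metric of \cite[Section~3]{BLM} with the counting measure as background density. For $G^\alpha$ we can take $\Phi(x)=px^{1/p}$, or $\Phi=\log$ if $\alpha=1$. The restriction of $G^\alpha$ to $\Prob_n^\beta$ is therefore the $\alpha$-geometry of~\cite{GI}.

\subsection{The principal curvatures of the mass constraint}

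Let $F=\Phi^{-1}$. The map $\Phi$ is an isometry from $(\Dens_n^\beta,G^w)$ onto an open subset of $H_n^\beta$, and it sends the level sets of the trace to the level sets of $X\mapsto\Tr F(X)$. We take as their second fundamental form the Hessian of this function divided by the norm of its gradient. We denote by $\sigma_k(\rho)$ the $k$-th elementary symmetric function of the principal curvatures of the level set through $\rho$, and by $\Scal(\rho)$ its scalar curvature. Both are thus defined for any value of $\Tr\rho$.

To compute them, put
\begin{equation}\label{eq:d}
a:=w',\qquad M_s(x,z):=F\big(s\Phi(x)+(1-s)\Phi(z)\big),\qquad d(x,z):=\int_0^1a\big(M_s(x,z)\big)\,ds .
\end{equation}
To each $\rho$ we attach a list $b=(b_1,\dots,b_{D+1})$ of numbers with weights $\omega_j\ge0$. It consists of
\begin{itemize}
\item the \emph{diagonal entries} $b_i=a(\rho_i)$, $1\le i\le n$, with weights $\omega_i=w(\rho_i)$;
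\item the \emph{off-diagonal entries} $d(\rho_i,\rho_j)$, $i<j$, each repeated $\beta$ times, with weight zero.
\end{itemize}
We write $e_k(\cdot)$ for the elementary symmetric polynomials of a list. Here $e_0=1$, and $e_k=0$ if $k$ is negative or exceeds the length of the list. The list $b$ with its $i$-th entry removed is denoted by $b\setminus i$.

\begin{proposition}[Curvatures of the constraint]\label{prop:curv}
For $1\le k\le D$ we have
\begin{equation}\label{eq:sigma}
\sigma_k=\frac{T_k}{2^k\,W^{1+k/2}},\qquad\text{where}\quad W:=\sum_i\omega_i,\quad T_k:=\sum_i\omega_i\,e_k(b\setminus i).
\end{equation}
If $D\ge2$, then $\Scal=2\sigma_2$.
\end{proposition}
\begin{proof}
By invariance under conjugation we may assume that $\rho$ is diagonal. Let $X_i=\Phi(\rho_i)$. Since $F'\circ\Phi=\sqrt w$, the gradient of $\Tr F$ at $\Phi(\rho)$ is the diagonal matrix with entries $\sqrt{w(\rho_i)}$, and its norm is $\sqrt W$. By the Daleckii--Krein formula \cite[Section~V.3]{Bhatia} and the identity $F''\circ\Phi=a/2$, the Hessian is the quadratic form
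\[
Y\mapsto\sum_{i,j}\Big(\int_0^1F''\big(sX_i+(1-s)X_j\big)\,ds\Big)|Y_{ij}|^2=\frac12\sum_{i,j}d(\rho_i,\rho_j)|Y_{ij}|^2 .
\]
In the standard orthonormal basis of $H_n^\beta$, the Hessian is therefore $\frac12\mathbf B$ with $\mathbf B=\operatorname{diag}(b)$, and the unit normal $\nu$ satisfies $\nu_j^2=\omega_j/W$. The shape operator is $\mathbf B_\nu/(2\sqrt W)$, where $\mathbf B_\nu$ is the compression of $\mathbf B$ to $\nu^\perp$. In an orthonormal basis containing $\nu$, the determinant of $t+\mathbf B_\nu$ is a cofactor of $t+\mathbf B$. Hence
\[
\det(t+\mathbf B_\nu)=\big\langle\operatorname{adj}(t+\mathbf B)\nu,\nu\big\rangle=\sum_i\frac{\omega_i}{W}\prod_{j\ne i}(t+b_j),
\]
and comparing coefficients gives~\eqref{eq:sigma}. The last statement is the Gauss equation.
\end{proof}

For the scalar curvature, formulas of this type were first obtained in~\cite{Andai}.

\section{Monotonicity of the curvature on probability vectors}\label{sec:classical}

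In this section we prove the first conjecture. We consider weights with $a=w'>0$ that satisfy one of the following conditions:
\begin{itemize}
\item[(I)] $a$ is nondecreasing and concave;
\item[(D)] $a$ is nonincreasing and log-convex.
\end{itemize}

\begin{theorem}[Monotonicity on probability vectors]\label{thm:classical}
Let $\beta=0$ and $w'>0$.
\begin{itemize}
\item If \textup{(I)} holds, then $\sigma_k$ increases under mixing for $2\le k\le n-1$.
\item If \textup{(D)} holds, then $\sigma_k$ decreases under mixing for $1\le k\le n-1$.
\end{itemize}
In both cases the monotonicity is strict if $w'$ is strictly monotone.
\end{theorem}

The function $a(x)=(1+\alpha)x^\alpha$ satisfies (I) for $\alpha\in(0,1]$ and (D) for $\alpha\in(-1,0)$, so we obtain:

\begin{corollary}[The first Gibilisco--Isola conjecture]\label{cor:classical}
Let $n\ge3$. The scalar curvature of $(\Prob_n^0,G^\alpha)$ strictly decreases under mixing if $\alpha\in(-1,0)$, and strictly increases under mixing if $\alpha\in(0,1]$.
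\end{corollary}

Another example of (I) is $w(x)=x(1+x)$, the weight of the Bose--Einstein entropy.

\subsection{The variation of the curvature}

We prepare the proof with four lemmas. They will be used again for matrices, so we allow any $\beta\in\{0,1,2\}$. We assume that $a>0$, so that all the entries of $b$ are positive, and that $1\le k\le D$.

Let $x=\rho_1>y=\rho_2$. Let $c$ be the list obtained from $b$ by removing the two entries $a(x)$ and $a(y)$, the other entries keeping their indices and weights. We abbreviate
\[
e_j:=e_j(c),\qquad t_j:=\sum_{i\ge3}\omega_i\,e_j(c\setminus i),\qquad\delta:=a(x)-a(y).
\]
Since $c$ has $D-1$ entries, $e_{k-1}>0$. Viewing $T_k$ as a polynomial in the entries and the weights, we denote by
\[
\Gamma:=\sum_{j>n}\frac{\partial T_k}{\partial b_j}\;\partial b_j
\]
the part of $\partial T_k$ that is due to the variation of the off-diagonal entries. For $\beta=0$ we have $\Gamma=0$.

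\begin{lemma}[Variation formula]\label{lem:variation}
If $\delta\ne0$, then
\begin{equation}\label{eq:variation}
2^kW^{1+k/2}\,\partial\sigma_k=\delta\,\big(L-P\,t_{k-1}-Q\,t_{k-2}-R\,e_{k-1}\big)+\Gamma,
\end{equation}
where $L:=e_k-\big(1+\frac k2\big)T_k/W$ and
\[
P:=\frac{a'(y)-a'(x)}{\delta},\qquad Q:=\frac{a(x)a'(y)-a(y)a'(x)}{\delta},\qquad R:=\frac{w(x)a'(y)-w(y)a'(x)}{\delta}.
\]
If $\delta=0$ and $a$ is monotone, then the left-hand side of~\eqref{eq:variation} equals $\Gamma$. In all cases,
\begin{equation}\label{eq:Tlower}
T_k\ge\big(w(x)+w(y)\big)e_k+t_k .
\end{equation}
\end{lemma}
\begin{proof}
Expanding $T_k$ in the first two entries gives
\[
T_k=\big(w(x)+w(y)\big)e_k+t_k+\big(a(x)+a(y)\big)t_{k-1}+a(x)a(y)\,t_{k-2}+\big(w(x)a(y)+w(y)a(x)\big)e_{k-1}.
\]
This implies~\eqref{eq:Tlower}. Applying $\partial$ to~\eqref{eq:sigma} and using $\partial W=\partial(w(x)+w(y))=\delta$, we obtain~\eqref{eq:variation}. If $\delta=0$ and $a$ is monotone, then $a$ is constant on $[y,x]$. Thus $a'(x)=a'(y)=0$, and only $\Gamma$ remains.
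\end{proof}

The next lemma shows that $L$ is the only term in the bracket of~\eqref{eq:variation} that can be positive.

\begin{lemma}\label{lem:PQR}
Assume \textup{(I)} or \textup{(D)}, and let $\delta\neq0$. Then
\[
P\ge0,\qquad Q\ge0,\qquad R\ge\frac{a(x)+a(y)}2 .
\]
Under \textup{(I)} we have in addition
\begin{equation}\label{eq:QR}
Q\,w(z)+R\,a(z)>\tfrac12a(z)^2\qquad\text{for all }z>0.
\end{equation}
\end{lemma}
\begin{proof}
In both cases $\delta a'\ge0$ and $|a'|$ is nonincreasing. This gives $P\ge0$ and
\[
R|\delta|=w(x)|a'(y)|-w(y)|a'(x)|\ge|a'(y)|\int_y^xa\ge\int_y^x|a'|\,a=|\delta|\,\frac{a(x)+a(y)}2 .
\]
Under (D) we have $Q\ge0$ because $a'/a$ is nondecreasing and $\delta<0$. Under (I) we have $Q\ge a'(y)\ge0$ because $a'(x)\le a'(y)$.

It remains to prove~\eqref{eq:QR}. Note that $R\ge a(y)$ under (I). If $z\le y$, then $Ra(z)\ge a(z)^2$. If $z>y$, then $Ra(z)\ge a(y)^2$ and
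\[
Qw(z)\ge a'(y)\int_y^za\ge\int_y^za'a=\frac{a(z)^2-a(y)^2}2 .\qedhere
\]
\end{proof}

We now estimate $L$. Under (D), the point is that a monomial in $L$ can have a positive coefficient only if its entries carry a large part of the total weight, and such monomials are few.

\begin{lemma}[The bound on $L$ in the decreasing case]\label{lem:D}
Assume \textup{(D)} and let $\delta\ne0$. Then $L<R\,e_{k-1}$.
\end{lemma}
\begin{proof}
For a set $I$ of indices of $c$, write $c^I=\prod_{i\in I}c_i$ and $\omega(I)=\sum_{i\in I}\omega_i$. The right-hand side of~\eqref{eq:Tlower} equals $\sum_{|I|=k}(W-\omega(I))\,c^I$. Therefore
\[
L\le\sum_{|I|=k}\lambda_I\,c^I,\qquad\lambda_I:=1-\frac{k+2}{2}\cdot\frac{W-\omega(I)}{W}.
\]
In each $I$ with $\lambda_I>0$ choose an index $i(I)$ of largest weight. Since $\omega(I)>kW/(k+2)$, we have
\begin{equation}\label{eq:heavy}
\omega_{i(I)}>\frac W{k+2}>\frac{W-\omega(I)}2\ge\frac{w(x)+w(y)}2 .
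\end{equation}
In particular $c_{i(I)}$ is a diagonal entry, so $c_{i(I)}=(a\circ w^{-1})(\omega_{i(I)})$. The derivative of $a\circ w^{-1}$ is $(a'/a)\circ w^{-1}$, so this function is nonincreasing and convex. By~\eqref{eq:heavy} and Lemma~\ref{lem:PQR},
\[
c_{i(I)}\le\frac{a(x)+a(y)}2\le R .
\]

Now fix a set $J$ of $k-1$ indices of $c$. Suppose that exactly $N\ge1$ sets $I$ satisfy $\lambda_I>0$ and $I\setminus\{i(I)\}=J$. Each of them omits the chosen indices of the other $N-1$, as well as the indices $1$ and $2$. By~\eqref{eq:heavy} this gives $W-\omega(I)>(N-1)W/(k+2)$, that is, $\lambda_I<(3-N)/2$. The sum of these $N$ coefficients is thus less than $N(3-N)/2\le1$, and the corresponding terms add up to less than $R\,c^J$. This last bound is also true if $N=0$. Summing over $J$ proves the lemma.
\end{proof}

Under (I) we single out the largest of the remaining eigenvalues. For $n\ge3$ put
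\[
z:=\max\{\rho_3,\dots,\rho_n\},\qquad A:=a(z),\qquad B:=\max\{A,a(x)\}.
\]
Let $c'$ be the list obtained from $c$ by removing one diagonal entry that belongs to the eigenvalue $z$, and write $e_j':=e_j(c')$.

\begin{lemma}[The bound on $L$ in the increasing case]\label{lem:I}
Assume \textup{(I)}, and let $\delta\ne0$ and $k\ge2$. If $n\ge3$, then
\begin{equation}\label{eq:Lbound}
L\le A\,e'_{k-1}-\frac k2\,e'_k\le A\min\Big\{e'_{k-1},\ \frac{B\,e'_{k-2}}{k-1}\Big\}.
\end{equation}
Moreover, $L<Q\,t_{k-2}+R\,e_{k-1}$ in each of the following cases:
\begin{enumerate}[label=$(\alph*)$]
\item $n=2$;
\item $n\ge3$ and $k\ge3$;
\item $n\ge3$, $k=2$ and $\beta=0$;
\item $n\ge3$, $k=2$ and $z\le x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\ge3$. Since $A$ is the largest diagonal entry of $c$, we have $e_k\ge e_k(c\setminus i)\ge e_k'$ for $3\le i\le n$. Hence $T_k\ge We_k'$ by~\eqref{eq:Tlower}. Together with $e_k=e_k'+Ae'_{k-1}$, this gives the first inequality in~\eqref{eq:Lbound}.

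By~\eqref{eq:d}, all the entries of $c'$ lie in $[0,B]$. We claim that every such list satisfies
\begin{equation}\label{eq:cube}
B\,e'_{k-1}-\frac k2\,e'_k\le\frac{B^2\,e'_{k-2}}{k-1}.
\end{equation}
Both sides are affine in each entry, so it suffices to consider a list in which $N$ entries equal $B$ and the others vanish. In this case~\eqref{eq:cube} reads
\[
\binom N{k-1}\frac{k+1-N}2\le\frac1{k-1}\binom N{k-2}.
\]
This is an equality for $N\in\{k-1,k\}$, and the left-hand side is nonpositive for all other $N$. Multiplying~\eqref{eq:cube} by $A/B\le1$ yields the second inequality in~\eqref{eq:Lbound}.

$(a)$ Here $W=w(x)+w(y)$, so~\eqref{eq:Tlower} gives $L\le0<Re_{k-1}$.

$(b)$ We have $Qw(z)+RA>AB/2$. This follows from~\eqref{eq:QR} if $B=A$, and from $R>a(x)/2$ if $B=a(x)$. Since $c'$ has $D-2$ entries, $e'_{k-2}>0$. Thus, by~\eqref{eq:Lbound},
\[
Qt_{k-2}+Re_{k-1}\ge\big(Qw(z)+RA\big)e'_{k-2}>\frac{AB}2\,e'_{k-2}\ge L .
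\]

$(c)$ All the entries are diagonal. We complete the square in~\eqref{eq:Lbound} and apply~\eqref{eq:QR} to each eigenvalue:
\[
L\le Ae_1'-e_2'=\frac12\sum_{i=3}^na(\rho_i)^2-\frac12(A-e_1')^2<\sum_{i=3}^n\big(Qw(\rho_i)+Ra(\rho_i)\big)=Qt_0+Re_1 .
\]

$(d)$ Here $A\le B=a(x)<2R$, and so
\[
Re_1>\frac B2(A+e_1')\ge\frac{AB+Ae_1'}2\ge A\min\{e_1',B\}\ge L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Since $\Gamma=0$, we have $\partial\sigma_k=0$ whenever $\delta=0$. This case does not occur if $a$ is strictly monotone. If $\delta\ne0$, then the bracket in~\eqref{eq:variation} is negative. Indeed, $P,Q\ge0$ by Lemma~\ref{lem:PQR}, and $L$ is controlled by Lemma~\ref{lem:D} under (D) and by Lemma~\ref{lem:I}$(b)$,$(c)$ under (I). Therefore $\partial\sigma_k$ has the sign of $-\delta$, which is negative under (I) and positive under (D). We conclude with Lemma~\ref{lem:schur}.
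\end{proof}

The restriction to $k\ge2$ under (I) cannot be removed.

\begin{example}[The mean curvature for $\alpha=1$]\label{ex:mean}
Let $\beta=0$, $n=3$ and $\alpha=1$, and write $S_j=\sum_i\rho_i^j$. On $\Prob_3^0$, formula~\eqref{eq:sigma} gives $\sigma_1=(S_2-S_3)S_2^{-3/2}$, and hence
\[
S_2^{3/2}\,\partial\sigma_1=(x-y)\Big(\frac{3S_3}{S_2}-1-3(x+y)\Big).
\]
This is positive near the vertex $(0,0,1)$, so $\sigma_1$ does not increase under mixing. It does not decrease either, since it is positive and tends to zero at the vertices.
\end{example}

\subsection{A characterization of the weights with monotone curvature}

We next show that (I) and (D) are forced by monotonicity, when it is required in all dimensions and at all total masses.

\begin{theorem}\label{thm:converse}
Let $w$ be an increasing diffeomorphism of $(0,\infty)$ such that $w/w'$ is unbounded, as is the case when $w$ grows at most polynomially. Then:
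\begin{itemize}
\item $\Scal$ increases under mixing on $\Dens_n^0$ for every $n\ge3$ if and only if \textup{(I)} holds.
\item $\Scal$ decreases under mixing on $\Dens_n^0$ for every $n\ge3$ if and only if \textup{(D)} holds.
\end{itemize}
\end{theorem}

The proof uses states with one eigenvalue of high multiplicity. The following lemma holds for every $\beta$ and every weight $w$.

\begin{lemma}\label{lem:bulk}
Fix $z>0$ with $a(z)\ne0$, and let $\rho$ have the eigenvalues $x,y,z,\dots,z$, with $z$ repeated $N$ times. There are constants $C_N>0$, independent of $x$ and $y$, such that for fixed $x,y$ and $N\to\infty$
\[
\Scal(\rho)=C_N\Big(1+\frac{f_z(x)+f_z(y)}N+O(N^{-2})\Big),
\]
where
\[
f_z(x)=\frac{2a(x)}{a(z)}-\frac{w(x)}{w(z)}\quad\text{if }\beta=0,\qquad
f_z(x)=\frac{4d(x,z)}{a(z)}-\frac{w(x)}{w(z)}\quad\text{if }\beta\in\{1,2\}.
\]
In particular, if $f_z$ is not concave, then $\Scal$ fails to increase under mixing for all large $n$. If $f_z$ is not convex, then $\Scal$ fails to decrease under mixing for all large $n$.
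\end{lemma}
\begin{proof}
Let $E=e_1(b)$. By Proposition~\ref{prop:curv},
\begin{equation}\label{eq:scal}
4W\Scal=E^2-\sum_jb_j^2-2\sum_i\frac{\omega_i}W\,b_i(E-b_i).
\end{equation}
If $\beta=0$, then $E=Na(z)+a(x)+a(y)$, and the right-hand side equals
\[
(N^2-3N)a(z)^2+2Na(z)\big(a(x)+a(y)\big)+O(1).
\]
If $\beta\ge1$, then
\[
E=\Big(N+\beta\binom N2\Big)a(z)+\beta N\big(d(x,z)+d(y,z)\big)+O(1),
\]
and the right-hand side of~\eqref{eq:scal} equals $E^2+O(N^2)$. In both cases the expansion follows on dividing by $4W$, where $W=Nw(z)+w(x)+w(y)$. For the last statements, compare $(x,y)$ with $\big(\frac{x+y}2,\frac{x+y}2\big)$ and recall that a continuous midpoint convex function is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The conditions are sufficient by Theorem~\ref{thm:classical}. For the converse, note that
\[
w(z)f_z''(x)=2\,\frac{w(z)}{a(z)}\,a''(x)-a'(x).
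\]
The ratio $w/a$ takes arbitrarily large values by assumption. It also takes arbitrarily small values, because $\log w(z)\to-\infty$ as $z\to0$.

If $\Scal$ increases under mixing for every $n$, then $f_z''\le0$ for all $z$ by Lemma~\ref{lem:bulk}. It follows that $a'\ge0$ and $a''\le0$, which is (I).

If $\Scal$ decreases under mixing for every $n$, the same argument gives $a'\le0$. For $n=3$ and the eigenvalues $x,y,z$ we have
\[
\Scal=\frac{a(x)a(y)w(z)+\big(w(x)a(y)+w(y)a(x)\big)a(z)}{2\big(w(x)+w(y)+w(z)\big)^2}.
\]
As $z\to\infty$, $a(z)$ stays bounded and $w(z)\to\infty$, so that $2w(z)\Scal\to a(x)a(y)$. Therefore $a(\frac{x+y}2)^2\le a(x)a(y)$ for all $x,y$, and (D) follows.
\end{proof}

\section{Monotonicity of the curvature on density matrices}\label{sec:quantum}

From now on $w(x)=x^{1+\alpha}$. We write
\[
q=1+\alpha,\qquad r=\frac{1-\alpha}2 ,
\]
so that $a(x)=qx^\alpha$ and
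\begin{equation}\label{eq:dpower}
d(x,z)=q\int_0^1M_s(x,z)^\alpha\,ds,\qquad M_s(x,z)=\big(sx^r+(1-s)z^r\big)^{1/r}.
\end{equation}
For $\alpha=1$, the last expression is to be read as $x^sz^{1-s}$.

\subsection{The second Gibilisco--Isola conjecture}

The main result of this section is the following theorem. The conjecture is the case $\beta=2$, $k=2$.

\begin{theorem}[Monotonicity on density matrices]\label{thm:quantum}
Let $\beta\in\{1,2\}$ and $n\ge2$, and consider the metric $G^\alpha$.
\begin{itemize}
\item If $\alpha\in(0,1]$, then $\sigma_k$ strictly increases under mixing for $2\le k\le D$.
\item If $\alpha\in(-1,0)$, then $\sigma_k$ strictly decreases under mixing for $1\le k\le D$.
\end{itemize}
In particular, both statements hold for the scalar curvature of $(\Prob_n^\beta,G^\alpha)$.
\end{theorem}

We keep the notation of Lemmas~\ref{lem:variation}--\ref{lem:I} and set $m=(x+y)/2$. Two things remain to be done. We must determine the sign of $\Gamma$, and we must treat the case $k=2$, $z>x$, which Lemma~\ref{lem:I} does not cover. In that case, completing the square produces the squares of the off-diagonal entries. These have weight zero and are not controlled by $t_0$, so we will need a quantitative bound on $\Gamma$.

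\begin{lemma}[The off-diagonal contribution]\label{lem:Gamma}
Let $\beta\in\{1,2\}$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\alpha\in(-1,0)$, then $\Gamma\ge0$.
\item If $\alpha\in(0,1]$, then $\Gamma\le0$.
\item If $\alpha\in[\frac12,1]$, $k=2$, $n\ge3$ and $z>x$, then $\displaystyle-\Gamma\ge\delta\,\frac z{24m}\,Ae_1'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r\in[0,1)$, the power mean $M_s$ is concave on $(0,\infty)^2$ and nondecreasing in each variable.

$(a)$ For $\alpha<0$ the function $M_s^\alpha$ is log-convex. Log-convexity is preserved by integrals, sums and products. Hence every nonzero elementary symmetric polynomial of the off-diagonal entries is a log-convex, and thus convex, function of $(\rho_1,\dots,\rho_n)$. It is also symmetric, so its image under $\partial$ is nonnegative by Lemma~\ref{lem:schur}$(b)$. Now $T_k$ is a linear combination of these polynomials, with nonnegative coefficients that involve only the diagonal entries and the weights. Therefore $\Gamma\ge0$.

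$(b)$ For $\alpha\in(0,1]$ the function $d$ is symmetric, concave and nondecreasing in each variable. We denote its derivatives in the first variable by $d_1$ and $d_{11}$. The entries $d(\rho_i,\rho_j)$ with $i,j\ge3$ do not contribute to $\Gamma$. The entries $d(x,y)$ contribute nonpositive terms, by Lemma~\ref{lem:schur}$(b)$ applied to $-d$. The other off-diagonal entries can be grouped into pairs
\[
b_i=d(x,\zeta)\ \ge\ b_j=d(y,\zeta),\qquad\zeta=\rho_l,\quad l\ge3.
\]
As a function of such a pair, $T_k=K_0+K_1(b_i+b_j)+K_2b_ib_j$ with $K_0,K_1,K_2\ge0$. Thus $0\le\partial T_k/\partial b_i\le\partial T_k/\partial b_j$, and the contribution of the pair to $\Gamma$ is
\begin{equation}\label{eq:pair}
\frac{\partial T_k}{\partial b_i}\,d_1(x,\zeta)-\frac{\partial T_k}{\partial b_j}\,d_1(y,\zeta)\le\frac{\partial T_k}{\partial b_j}\int_y^xd_{11}(\xi,\zeta)\,d\xi\le0 .
\end{equation}

$(c)$ We keep a single pair with $\zeta=z$ and estimate the two factors in~\eqref{eq:pair}. Both $b_i$ and $b_j$ belong to $c'$, so $e_1'\ge2b_j$. Retaining only one summand of $T_2$, of weight $w(z)$, we get
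\begin{equation}\label{eq:factor}
\frac{\partial T_2}{\partial b_j}\ge w(z)(e_1'-b_j)\ge\frac{w(z)e_1'}2=\frac{zAe_1'}{2q}.
\end{equation}

Next let $\xi\le z$, $M=M_s(\xi,z)$ and $\theta=s\xi^r/M^r\in[0,1]$. Then $\xi\,\partial_\xi M=\theta M$ and $\xi\,\partial_\xi\theta=r\theta(1-\theta)$. Since $1-r=q/2$, it follows that
\[
-\xi^2\,\partial_\xi^2(M^\alpha)=\alpha\theta M^\alpha\Big(\frac q2(1-\theta)+(1-\alpha)\theta\Big)\ge\frac{\alpha q}2\,\theta(1-\theta)M^\alpha .
\]
Because $z\ge\xi$, $M\ge\xi$ and $\alpha\ge\frac12$, we have
\[
\theta(1-\theta)M^\alpha=s(1-s)(\xi z)^rM^{2\alpha-1}\ge s(1-s)\,\xi^\alpha .
\]
Integrating in $s$, we obtain from~\eqref{eq:dpower} that $-d_{11}(\xi,z)\ge q\,a'(\xi)/(12\xi)$. The function $a'(\xi)/\xi$ is decreasing, so $\int_y^x(m-\xi)\,a'(\xi)\,\xi^{-1}d\xi\ge0$. In other words, for every $\alpha\in(0,1]$,
\begin{equation}\label{eq:mid}
\int_y^x\frac{a'(\xi)}\xi\,d\xi\ge\frac\delta m .
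\end{equation}
Hence $-\int_y^xd_{11}(\xi,z)\,d\xi\ge q\delta/(12m)$. Combining this with~\eqref{eq:pair} and~\eqref{eq:factor} proves $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
By Lemma~\ref{lem:schur}, it suffices to determine the sign of~\eqref{eq:variation}.

Let $\alpha\in(-1,0)$. Then $\delta<0$, the bracket in~\eqref{eq:variation} is negative by Lemmas~\ref{lem:PQR} and~\ref{lem:D}, and $\Gamma\ge0$. Thus $\partial\sigma_k>0$.

Let $\alpha\in(0,1]$ and $k\ge2$. Then $\delta>0$, $P\ge0$ and $\Gamma\le0$, so $\partial\sigma_k<0$ in all the cases covered by Lemma~\ref{lem:I}. We may therefore assume that $k=2$, $n\ge3$ and $z>x$. Put
\[
h=\frac zm>1,\qquad\Lambda=A\min\{A,e_1'\}>0 .
\]
Since $B=A$, inequality~\eqref{eq:Lbound} gives $L\le\Lambda$. We now bound the other terms from below.

From $-a''(\xi)=(1-\alpha)a'(\xi)/\xi$ and~\eqref{eq:mid} we get $P\ge(1-\alpha)/m$. Moreover $t_1\ge w(z)e_1'=zAe_1'/q$. If $\alpha\le\frac12$, this gives $Pt_1\ge hAe_1'/3$. If $\alpha\ge\frac12$, we use Lemma~\ref{lem:Gamma}$(c)$ instead. In either case,
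\begin{equation}\label{eq:gain1}
Pt_1-\frac\Gamma\delta\ge\frac h{24}\,\Lambda .
\end{equation}

By their definitions, $Q=q\kappa$ and $R=2m\kappa$, where
\[
\kappa=\frac{\alpha(x-y)(xy)^{\alpha-1}}{x^\alpha-y^\alpha}.
\]
Writing $x=g\exp(\tau)$ and $y=g\exp(-\tau)$, with $g=\sqrt{xy}\le m$, we see that
\[
\kappa=g^{\alpha-1}\,\frac{\alpha\sinh\tau}{\sinh(\alpha\tau)}\ge g^{\alpha-1}\ge m^{\alpha-1}.
\]
Since $q\le2$, $t_0\ge w(z)$ and $e_1=A+e_1'$, it follows that
\begin{equation}\label{eq:gain2}
Qt_0\ge\frac{h^{1-\alpha}}q\,A^2\ge\frac\Lambda2,\qquad Re_1\ge\frac{2h^{-\alpha}}q\,A(A+e_1')\ge\frac{2\Lambda}h .
\end{equation}
Adding~\eqref{eq:gain1} and~\eqref{eq:gain2}, we obtain
\[
Pt_1+Qt_0+Re_1-\frac\Gamma\delta\ge\Big(\frac12+\frac2h+\frac h{24}\Big)\Lambda\ge\Big(\frac12+\frac1{\sqrt3}\Big)\Lambda>\Lambda\ge L .
\]
Thus $\partial\sigma_2<0$ in this case as well.
\end{proof}

As a consequence, the scalar curvature shares three familiar properties of entropy.

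\begin{corollary}
Let $\beta\in\{0,1,2\}$, $D\ge2$ and $\alpha\in(0,1]$. The scalar curvature of $(\Prob_n^\beta,G^\alpha)$ has the following properties:
\begin{enumerate}[label=$(\alph*)$]
\item $\Scal(\rho)\le\frac14(1+\alpha)^2D(D-1)\,n^{-\alpha}$, with equality only at $\rho=\operatorname{Id}/n$.
\item $\Scal(\Psi(\rho))\ge\Scal(\rho)$ for every positive, unital, trace-preserving linear map $\Psi$ of $H_n^\beta$.
\item If $H\in H_n^\beta$ is not a multiple of the identity, then the scalar curvature at the Gibbs state $\exp(-H/\vartheta)/\Tr\exp(-H/\vartheta)$ is a strictly increasing function of the temperature $\vartheta>0$.
\end{enumerate}
For $\alpha\in(-1,0)$, the inequalities and the direction of monotonicity are reversed.
\end{corollary}
\begin{proof}
The state $\operatorname{Id}/n$ is more mixed than any other. At this state all the entries of $b$ equal $qn^{-\alpha}$ and $W=n^{-\alpha}$, which gives the value in $(a)$. The eigenvalues of $\Psi(\rho)$ are obtained from those of $\rho$ by a doubly stochastic matrix, so $\Psi(\rho)\prec\rho$. Finally, if $H$ has the eigenvalues $\eta_1\le\dots\le\eta_n$, then for $j<n$ the ratio $\sum_{i>j}\exp(-\eta_i/\vartheta)\big/\sum_{i\le j}\exp(-\eta_i/\vartheta)$ strictly increases with $\vartheta$. Hence the Gibbs state becomes strictly more mixed. All the claims now follow from Corollary~\ref{cor:classical} and Theorem~\ref{thm:quantum}.
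\end{proof}

\subsection{Optimality of the range of $\alpha$}

The curvature of the plane curve $\Prob_2^0$ remains monotone for all $\alpha>1$ \cite[Section~4.1]{GI}. So does the scalar curvature of $\Prob_3^0$, which equals $\frac12q^2(\rho_1\rho_2\rho_3)^\alpha W^{-2}$. Our last result shows that this is a low-dimensional effect.

\begin{theorem}\label{thm:sharp}
Let $\beta\in\{0,1,2\}$ and $|\alpha|>1$. For all sufficiently large $n$, the scalar curvature of $(\Prob_n^\beta,G^\alpha)$ neither increases nor decreases under mixing. Consequently, for $\alpha\in\R$, it is monotone in every dimension if and only if $\alpha\in[-1,1]$.
\end{theorem}
\begin{proof}
By~\eqref{eq:sigma}, $\Scal$ is homogeneous of degree $\alpha-1$ in $\rho$. We may therefore compare elements of $\Dens_n^\beta$ with any common trace.

If $\beta=0$, we apply Lemma~\ref{lem:bulk} with $z=1$. Here $f_1(x)=2x^\alpha-x^{1+\alpha}$, and
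\[
f_1''(x)=\alpha x^{\alpha-2}\big(2(\alpha-1)-(1+\alpha)x\big)
\]
changes sign on $(0,\infty)$ when $|\alpha|>1$.

Now let $\beta\ge1$. Evaluating the integral in~\eqref{eq:dpower} gives
\begin{equation}\label{eq:dexplicit}
d(x,z)=2r\,\frac{x^{q/2}-z^{q/2}}{x^r-z^r},\qquad x\ne z .
\end{equation}
If $\alpha<-1$, then $q<0<r$ and
\[
f_1(x)=\frac{8r}q\cdot\frac{x^{q/2}-1}{x^r-1}-x^q .
\]
This function tends to $-\infty$ as $x\to0$, so it is not convex. It satisfies $f_1(1)=3$ and tends to $0$ as $x\to\infty$, so it is not concave. Lemma~\ref{lem:bulk} applies again.

If $\alpha>1$, then $r<0$. Let $\rho$ have three fixed eigenvalues $x,y,z$ and $N$ eigenvalues equal to $\varepsilon=N^{-2/\alpha}$. By~\eqref{eq:dexplicit}, for fixed $\xi>0$,
\[
N\,d(\xi,\varepsilon)=\big(2|r|+o(1)\big)\,\xi^{q/2}N^{1/\alpha}.
\]
The $O(N^2)$ entries that involve only $\varepsilon$ are equal to $qN^{-2}$, so their sum is bounded. Therefore
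\[
E=\big(2\beta|r|+o(1)\big)\big(x^{q/2}+y^{q/2}+z^{q/2}\big)N^{1/\alpha},\qquad W\to x^q+y^q+z^q .
\]
All the entries of $b$ are positive and uniformly bounded, so the right-hand side of~\eqref{eq:scal} is $E^2+O(E)$. It follows that
\[
N^{-2/\alpha}\Scal(\rho)\longrightarrow\beta^2r^2\,\psi(x,y,z),\qquad\psi(x,y,z):=\frac{\big(x^{q/2}+y^{q/2}+z^{q/2}\big)^2}{x^q+y^q+z^q}.
\]
We compare $(x,y)=(\frac32,\frac12)$ with the more mixed pair $(1,1)$. We have $\psi(\frac32,\frac12,0)<2=\psi(1,1,0)$, and the inequality $\psi(\frac32,\frac12,z)<\psi(1,1,z)$ persists for small $z>0$. As $z\to\infty$,
\[
\psi(x,y,z)=1+2\big(x^{q/2}+y^{q/2}\big)z^{-q/2}+O(z^{-q}).
\]
Since $q/2>1$, this gives $\psi(\frac32,\frac12,z)>\psi(1,1,z)$ for large $z$. Fixing one small and one large value of $z$, we obtain both strict inequalities for $\Scal$ when $N$ is large.

The last statement follows from Corollary~\ref{cor:classical}, Theorem~\ref{thm:quantum}, and the fact that $\Scal$ is constant on $\Prob_n^\beta$ for $\alpha\in\{-1,0\}$.
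\end{proof}

\end{document}
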